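\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}

\newcommand{\pp}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\zz}{\mathbb Z}
\newcommand{\tx}{\tilde{X}}
\newcommand{\ti}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\cl}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dte}{\mathcal D_{e,t}}
\newcommand{\vte}{\tilde{X}_{e,t}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\setcounter{section}{-1}

\title[Cohen-Macaulay embeddings of blowups]{A short proof of H\`a's theorem on Cohen-Macaulay embeddings of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
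Let $\tx$ be the blowup of a nonsingular projective variety $X$ along a nonsingular subscheme, in characteristic $0$. Write $E$ for the exceptional divisor and $E_0$ for the pull-back of a hyperplane section. H\`a found explicit constants $d$ and $\delta$ such that, if $\calo_X$ has no intermediate cohomology, the embedding of $\tx$ by $tE_0-eE$ is arithmetically Cohen-Macaulay whenever $e>0$ and $t>ed+\delta$. We derive this theorem, together with the boundary case $t=ed+\delta$, from two elementary computations over polynomial rings and one application of Kodaira's vanishing theorem. H\`a's theorem on the regularity of these embeddings follows without Koszul cohomology, and with an explicit threshold.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Proj R$ be a nonsingular projective variety of dimension $n\ge1$, where $R$ is a standard graded $k$-algebra. Let $I\subseteq R$ be the saturated ideal of a nonsingular closed subscheme $Z\subsetneq X$, and let $\pi:\tx\to X$ be the blowup along $Z$. We write $E$ for the exceptional divisor, $E_0$ for the pull-back of a hyperplane section, and $d=d(I)$ for the largest degree of a minimal generator of $I$. When $e>0$ and $t>ed$, the complete linear system of $\dte=tE_0-eE$ maps $\tx$ isomorphically onto a subvariety $\vte$ of a projective space.

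The Cohen-Macaulay property of such embeddings was studied by Geramita, Gimigliano and Pitteloud \cite{ggp} for fat points in $\pp^n$, and by means of diagonal subalgebras in \cite{chtv, lv}. For $R$ Cohen-Macaulay, Cutkosky and Herzog \cite{ch} proved that it holds for $t\ge fe$, with an unspecified constant $f$. H\`a \cite[Theorem 1.4]{ha} obtained the explicit range $t>ed+\delta$, assuming only that $H^i(X,\calo_X)=0$ for $0<i<n$. His constant $\delta=\delta(I)\ge1$ is read off from the resolution of the Rees algebra of $I$; see (\ref{delta}). The first section of this paper gives a short proof of his theorem, in the following form.

\begin{thm}[Theorem \ref{CM}]
Let $e>0$ and $t\ge ed+\delta$. Then $\vte$ is projectively normal. It is arithmetically Cohen-Macaulay if and only if $H^i(X,\calo_X)=0$ for $0<i<n$.
\end{thm}

The closest earlier arguments are H\`a's own and that of H\`a and Trung \cite[Theorems 2.2 and 2.4, Corollary 2.7]{ht}, who treat much more general blowups. We keep their outline, which goes back to \cite{ggp}: the multiples $h\dte$ are examined according to the sign of $h$, and Kodaira's theorem handles $h<0$. Most of the work lies in passing from cohomology on $\tx$ to cohomology of the powers of $\ti=\widetilde I$ on $X$. This has been done in three ways.
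\begin{itemize}
\item In \cite[Lemma 1.3]{ha}, the higher direct images are shown to vanish by combining the formula for $\omega_{\tx}$, a further application of Kodaira's theorem, Serre's vanishing and global generation theorems, and the Leray spectral sequence. The equality $\pi_*\calo_{\tx}(-lE)=\ti^l$ is quoted separately.
\item In \cite[1.1--1.3]{ht}, one uses the Cohen-Macaulayness of the local Rees algebras and theorems on their $a^*$-invariants.
\item The textbook argument (cf. \cite[Lemma 4.3.16]{laz}, \cite[Lemma 2.1]{ch}) is an induction on $l$ by restriction to $E$. It needs the structure of $\bigoplus\ti^l/\ti^{l+1}$ and a separate starting case.
\end{itemize}
We replace this step with one formula, (\ref{cone}), for the blowup of the origin in affine space. It gives all the direct images, for all $l\ge0$, at once. The other ingredient of \cite{ha} is a bound on $\reg I^l$, stated there as an adaptation of \cite{cht}. We prove what is needed by a single degree count on monomials. Projective normality then requires no separate discussion of saturations, and the canonical module of the Rees algebra, used in \cite{ht}, does not appear.

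Our two lemmas are known as statements, and the devices that prove them are not new either. Bounding local cohomology by the shifts in a bigraded resolution is in the spirit of \cite{cht}, \cite[Theorem 1.3.4]{lv} and \cite{ro}. Pulling back from the blowup of the origin is a standard way to study regular centers (see, for instance, \cite{kr}). What we offer is the resulting proof, in which everything apart from Kodaira's theorem and basic facts about blowups and cohomology is computed directly.

In the second section we recover H\`a's theorem \cite[Theorem 2.2]{ha} on the ideal sheaf $\cj_{e,t}$ of $\vte$. The original proof uses Green's duality and vanishing theorems for Koszul cohomology. It gives the equality $\reg\cj_{e,t}=n+1$ for $t\gg e$, under the extra assumption that $\calo_X$ has no intermediate cohomology.

\begin{thm}[Theorem \ref{reg}]
Let $e>0$ and $t\ge ed+\delta$. If $H^0(\tx,\omega_{\tx})=0$, then $\reg\cj_{e,t}\le n+1$, with equality if moreover $t>ed+n$. Otherwise, $\reg\cj_{e,t}=n+2$.
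\end{thm}

As in \cite{ha}, the field $k$ is algebraically closed of characteristic $0$. The ring $R$ need not be reduced or Cohen-Macaulay, and $Z$ may have components of different dimensions. Connectedness of $X$ is tacit in \cite{ha}. It is also necessary, since an arithmetically Cohen-Macaulay scheme of positive dimension is connected.

\section{Cohen-Macaulayness}

We begin with the standard facts that will be used. Let $M$ be a finitely generated graded module over a standard graded polynomial ring with irrelevant ideal $\m$. The depth of $M$ is the least $i$ with $H^i_\m(M)\ne0$. For each $s\in\zz$ there are an exact sequence and isomorphisms
\begin{equation}\label{SG}
\begin{gathered}
0\to H^0_\m(M)_s\to M_s\to H^0(\widetilde M(s))\to H^1_\m(M)_s\to0,\\
H^i(\widetilde M(s))\simeq H^{i+1}_\m(M)_s\quad(i>0);
\end{gathered}
\end{equation}
see \cite[Appendix 4]{e}. Kodaira's vanishing theorem \cite[Theorem 4.2.1]{laz} says that if $\cl$ is an ample line bundle on a nonsingular projective variety $Y$ in characteristic $0$, then $H^i(Y,\cl^{-1})=0$ for $i<\dim Y$.

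In our situation, $\tx$ is a nonsingular projective variety of dimension $n$ \cite[II.7.16, II.8.24]{h}. For $e>0$ and $t>ed$, the divisor $\dte$ is very ample \cite[Lemma 1.1]{ch}. Indeed, $\ti^e(t-1)$ is generated by global sections. These embed $\tx$ in a product $X\times\pp^q$, and $\calo(1,1)$ restricts to $\calo_{\tx}(\dte)$.

Next we recall the constant $\delta$. Let $x_1,\dots,x_g$ be linear forms generating $R$, and let $f_1,\dots,f_m$ be homogeneous generators of $I$, of degrees $d_j\le d$. The Rees algebra $\R(I)=\bigoplus_{l\ge0}I^l$ is bigraded, with $(I^l)_s$ in bidegree $(s,l)$. The chosen generators present it as a quotient of
\[ S=k[X_1,\dots,X_g,Y_1,\dots,Y_m],\qquad \deg X_i=(1,0),\quad \deg Y_j=(d_j,1). \]
Let $F_\bullet$ be its minimal bigraded free resolution over $S$, which is finite. Write $F_p=\bigoplus_jS(-a_{pj},-b_{pj})$. Then
\begin{equation}\label{delta}
\delta=\max\Big\{1,\ \max_{p,j}\,(a_{pj}-b_{pj}d-p)\Big\}.
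\end{equation}

Our first computation takes place over $S$.

\begin{lemma}\label{weights}
Let $l\ge0$ and $s\ge ld+\delta$. Then $(I^l)_s\to H^0(X,\ti^l(s))$ is surjective, and $H^i(X,\ti^l(s))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Put $\m=(X_1,\dots,X_g)$, and call $s-ld$ the \emph{weight} of the bidegree $(s,l)$. Since $H^i_\m(I^l)_s=H^i_\m(\R(I))_{(s,l)}$, it suffices by (\ref{SG}) to show that $H^i_\m(\R(I))$ vanishes in weights $\ge\delta$ for each $i\ge1$.

The only nonzero local cohomology module of $S$ is $H^g_\m(S)$. It has a basis of monomials in which every $X_u$ has negative exponent and every $Y_j$ has nonnegative exponent. As $X_u$ has weight $1$ and $Y_j$ has weight $d_j-d\le0$, these monomials have weight at most $-g$. Hence $H^{i+p}_\m(F_p)$ is zero unless $i+p=g$, and in that case its weights are at most
\[ \max_j\,(a_{pj}-b_{pj}d)-g\ \le\ \delta+p-g\ =\ \delta-i\ <\ \delta. \]
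Break $F_\bullet$ into exact sequences $0\to K_{p+1}\to F_p\to K_p\to0$, with $K_0=\R(I)$. In weights $\ge\delta$ we obtain injections
\[ H^i_\m(K_0)\hookrightarrow H^{i+1}_\m(K_1)\hookrightarrow H^{i+2}_\m(K_2)\hookrightarrow\cdots, \]
and $K_p=0$ for large $p$.
\end{proof}

The second takes place over affine space.

\begin{lemma}\label{model}
For all $i,l\ge0$ and $s\in\zz$, pull-back gives an isomorphism
\[ H^i(X,\ti^l(s))\simeq H^i(\tx,\calo_{\tx}(sE_0-lE)). \]
\end{lemma}

\begin{proof}
By the projection formula and \cite[Exercise III.8.1]{h}, it is enough to show that $\ti^l\to\pi_*\calo_{\tx}(-lE)$ is an isomorphism and that $R^i\pi_*\calo_{\tx}(-lE)=0$ for $i>0$. This is local on $X$, and clear away from $Z$.

Near a closed point of $Z$, the ideal $\ti$ is generated by functions $y_1,\dots,y_r$ with independent differentials. They define a smooth, hence flat, morphism to $\af^r$ whose fiber over the origin is $Z$. Powers of an ideal commute with flat base change, and therefore so do the blowup and its sheaves $\calo(-lE)$. The same is true of higher direct images \cite[III.9.3]{h}. So it suffices to treat the blowup $B$ of the origin in $\af^r$.

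Now $B$ is the total space of the tautological line bundle on $\pp^{r-1}$, and $E$ is its zero section. The projection $B\to\pp^{r-1}$ is affine, so sorting functions by their degree along the fibers gives
\begin{equation}\label{cone}
H^i(B,\calo_B(-lE))=\bigoplus_{j\ge l}H^i(\pp^{r-1},\calo(j))=
\begin{cases}(y_1,\dots,y_r)^l&\text{if } i=0,\\ 0&\text{if } i>0.\end{cases}
\end{equation}
Since $\af^r$ is affine, this is the required assertion.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{CM}
Let $e>0$ and $t\ge ed+\delta$. Then $\vte$ is projectively normal. It is arithmetically Cohen-Macaulay if and only if $H^i(X,\calo_X)=0$ for $0<i<n$.
\end{thm}

\begin{proof}
Put $\cl=\calo_{\tx}(\dte)$. The coordinate ring $A$ of $\vte$ has dimension $n+1$, and is the subalgebra of $\bigoplus_hH^0(\tx,\cl^h)$ generated by $H^0(\tx,\cl)$. Consider the conditions
\[ \text{(a)}\ \ A_h=H^0(\tx,\cl^h),\qquad\quad \text{(b)}\ \ H^i(\tx,\cl^h)=0\ \text{ for }0<i<n. \]
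As $\tx$ is nonsingular, projective normality amounts to (a) for all $h\in\zz$. By (\ref{SG}), $A$ is Cohen-Macaulay if and only if both (a) and (b) hold for all $h\in\zz$.

For $h<0$, both hold by Kodaira's theorem.

For $h=0$, Lemma \ref{model} gives $H^i(\tx,\calo_{\tx})=H^i(X,\calo_X)$. Thus (a) holds, and (b) is the condition in the statement.

For $h>0$, we have $ht\ge hed+\delta$. The two lemmas, with $(s,l)=(ht,he)$, show that
\begin{equation}\label{positive}
H^i(\tx,\cl^h)=0\quad\text{for all } i>0,
\end{equation}
and that every section of $\cl^h$ is the pull-back of an element of $(I^{he})_{ht}$. The latter space is spanned by products of $he$ of the $f_j$ with a monomial in $x_1,\dots,x_g$. Divide the $f_j$ in such a product into $h$ groups of $e$. Each group has degree at most $ed\le t$, so the linear factors can be shared out to bring every group to degree $t$. We obtain a product of $h$ elements of $(I^e)_t$, whose pull-back lies in $A_h$. Hence (a) and (b) both hold.
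\end{proof}

\begin{remark}
The characteristic of $k$ was used only for $h<0$. If $Z$ is merely a local complete intersection, the morphism to $\af^r$ in Lemma \ref{model} is still flat near $Z$, so the argument for $h\ge0$ is unchanged. But $\tx$ may then be singular, and Kodaira's theorem need not apply. We therefore make no claim about the extension of the theorem to that case suggested in \cite[Remark 1.6]{ha}. A result for such centers, with a different constant, is \cite[Corollary 2.6]{ht}.
\end{remark}

\section{Regularity}

We keep the notation of the previous section, and let $\cj_{e,t}$ be the ideal sheaf of $\vte\subseteq\pp^N$. A coherent sheaf $\cj$ on $\pp^N$ is \emph{$\rho$-regular} if $H^i(\pp^N,\cj(\rho-i))=0$ for all $i>0$. It is then also $(\rho+1)$-regular \cite[Theorem 1.8.3]{laz}, and $\reg\cj$ is the least such $\rho$.

\begin{thm}\label{reg}
Let $e>0$ and $t\ge ed+\delta$. If $H^0(\tx,\omega_{\tx})=0$, then $\reg\cj_{e,t}\le n+1$, with equality if moreover $t>ed+n$. Otherwise, $\reg\cj_{e,t}=n+2$.
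\end{thm}

\begin{proof}
By projective normality, $H^1(\pp^N,\cj_{e,t}(h))=0$ for all $h$. For $i\ge1$ and $h\ge-N$, the ideal sequence gives $H^{i+1}(\pp^N,\cj_{e,t}(h))\simeq H^i(\tx,\cl^h)$. Thus, for $\rho\ge1$, the sheaf $\cj_{e,t}$ is $\rho$-regular if and only if
\[ H^i(\tx,\cl^{\rho-1-i})=0\quad\text{for }1\le i\le n. \]
By (\ref{positive}), this holds for $\rho=n+2$, and it holds for $\rho=n+1$ exactly when $H^n(\tx,\calo_{\tx})=0$. By Serre duality, the last condition says $H^0(\tx,\omega_{\tx})=0$.

It remains to exclude $\rho=n$ when $t>ed+n$. Fix $e$ and put
\[ P(t)=h^0(\tx,\omega_{\tx}(\dte))=h^n(\tx,\calo_{\tx}(-\dte)). \]
For all $t>ed$, Kodaira's theorem gives $P(t)=(-1)^n\chi(\calo_{\tx}(eE-tE_0))$. This is a polynomial in $t$ of degree $n$, since $E_0^n=\deg X>0$. So $P$ is nonzero at one of the $n+1$ integers $ed+1,\dots,ed+n+1$. As $E_0$ is effective, $P$ is nondecreasing. Hence $H^n(\tx,\cl^{-1})\ne0$ for $t>ed+n$, and $\cj_{e,t}$ is not $n$-regular.
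\end{proof}

\begin{remark}
The last assertion of Theorem \ref{reg} shows that the hypothesis $H^0(\tx,\omega_{\tx})=0$ is needed for the bound $n+1$ even when $t\gg e$. This corrects \cite[Remark 2.3]{ha}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{chtv} A. Conca, J. Herzog, N. V. Trung and G. Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. 119 (1997), 859--901.

\bibitem{ch} S. D. Cutkosky and J. Herzog, \emph{Cohen-Macaulay coordinate rings of blowup schemes}, Comment. Math. Helv. 72 (1997), 605--617.

\bibitem{cht} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo-Mumford regularity}, Compositio Math. 118 (1999), 243--261.

\bibitem{e} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{ggp} A. V. Geramita, A. Gimigliano and Y. Pitteloud, \emph{Graded Betti numbers of some embedded rational $n$-folds}, Math. Ann. 301 (1995), 363--380.

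\bibitem{ha} H. T. H\`a, \emph{Projective embeddings of projective schemes blown up at subschemes}, arXiv:math/0204250. Numbering refers to the arXiv version.

\bibitem{ht} H. T. H\`a and N. V. Trung, \emph{Asymptotic behaviour of arithmetically Cohen-Macaulay blow-ups}, Trans. Amer. Math. Soc. 357 (2005), 3655--3672. Numbering refers to arXiv:math/0405214.

\bibitem{h} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{kr} A. A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, available at \texttt{www.preschema.com/papers/blowups.pdf}.

\bibitem{lv} O. Lavila-Vidal, \emph{On the diagonals of a Rees algebra}, Ph.D. thesis, Universitat de Barcelona, 1999; arXiv:math/0407041.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{ro} T. R\"omer, \emph{Homological properties of bigraded algebras}, arXiv:math/0011211.

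\end{thebibliography}

\end{document}
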